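\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ee}{\mathbf e}
\newcommand{\ww}{\mathbf w}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Braid rigidity for path algebras of all Lie types}
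\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any nontrivial simple module of a complex simple Lie algebra $\g$. We classify the representations of the braid groups on the path algebra of $V$ for which two eigenvalues of the first generator have a ratio that is not a root of unity. Up to a scalar and a change of path bases, they are the $R$-matrix representations of the quantum groups $U_q\g$. In particular, each of them is determined by its restriction to $B_2$. We assume neither irreducibility nor the multiplicity 1 property, and no tensor category is given. An example for $G_2$ shows that the condition on the eigenvalues cannot be omitted.
\end{abstract}
\maketitle

The tensor powers of a simple module $V$ of a simple Lie algebra $\g$ are decomposed by paths in the dominant Weyl chamber. The $R$-matrix of $U_q\g$ makes the braid groups act on these paths. The generator $\sigma_i$ changes only the $i$-th vertex of a path, and the full twist acts by a scalar which depends only on the endpoint. Martirosyan and Wenzl \cite{MW1} call the path algebra \emph{braid rigid} if a nontrivial representation with these two properties is determined by the image of $\sigma_1$.

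For the vector representations of the classical groups, rigidity comes from Hecke and $BMW$ algebras, see \cite{KW}, \cite{TW} and \cite[Section 1.5]{MW1}. The main theorem of \cite{MW1} treats the 7-dimensional representation of $G_2$ under three assumptions. The eigenvalues of $\sigma_1$ are those of $U_q\g(G_2)$ with $q$ not a root of unity, the representations of $B_3$ are irreducible, and the full twists are compatible with a ribbon structure. It gives a new proof of a classification of ribbon categories from \cite{MPS}, which was later completed for type $G_2$ in \cite{MW2}. Types $E_6$ and $E_7$ are proposed as further cases at the end of \cite{MW1}, where partial results from \cite{We} are pointed out.

We prove braid rigidity for every $\g$ and every $V$. Our only assumption is that \emph{two eigenvalues of $\sigma_1$ have a ratio which is not a root of unity}. We show that the representation is then a scalar multiple of the quantum group representation, for a unique $q^2$ (Theorem \ref{main}). This covers $E_6$ and $E_7$, and also $F_4$ and $E_8$, where the path graphs have multiple edges. For $G_2$ it turns the three assumptions of \cite{MW1} into conclusions. Some assumption is needed: the path algebra for $G_2$ carries uncountably many inequivalent representations with the same $\sigma_1$, whose eigenvalues are $\pm1$.

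The proof in \cite{MW1} computes matrix blocks by induction on the length of the paths. We instead move all paths far into the Weyl chamber and recover the quantum group there. Several of the tools are adapted from other settings. The use of full twists on path bases goes back to \cite{LR} and \cite{We}. Our character formula rests on the argument of Choquet and Deny \cite{CD}, compare \cite{Bi}, and the determinant identity for the twists is in the spirit of \cite{Va}. Shifting by Cartan products is used in \cite{KL} and \cite{NT}. The passage to a constant $R$-matrix reverses the construction of dynamical $R$-matrices in \cite{ABRR} and \cite{EV}, and Chevalley generators are read off from $L$-operators as in \cite{FRT}.

The first section contains the definitions. The second collects tensor product rules and describes the examples. In the third section we determine the characters of all matrix blocks and, up to a homomorphism $\C^\times\to\R$, the eigenvalues of all full twists. The main theorem is stated and proved in the last section.

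\section{Basic definitions}

\subsection{Path algebras}
Let $\g$ be a complex simple Lie algebra with simple roots $\al_1,\dots,\al_r$, root lattice $Q$ and Weyl vector $\rho$. Let $Q_+$ be the set of sums of simple roots, including $0$. We normalize the invariant form by $(\al,\al)=2$ for short roots, and put $d_i=(\al_i,\al_i)/2$ and $C_\lambda=(\lambda+2\rho,\lambda)$. We fix a simple module $V=V_\La$ with highest weight $\La\ne0$. Its weight multiplicities are denoted by $m_\eta$.

It is convenient to record the length of a path together with its endpoint. Let
$$\Gamma=\{(\lambda,n):\ n\in\Z,\ \lambda\in n\La+Q\}.$$
For $x=(\lambda,n)$ we call $|x|=n$ the \emph{level} of $x$. The symbols $(x,y)$, $C_x$, $V_x$ and the norm $\|x\|$ refer to the first components. Elements of $Q$ have level $0$ and weights of $V$ have level $1$, so that $\Gamma=\Z\La\oplus Q$. We write $x\le y$ if $y-x\in Q_+$. The form
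$$\langle x,y\rangle=(x,y)-|x||y|(\La,\La)$$
is integer valued on $\Gamma$, and $\langle x,\beta\rangle=(x,\beta)$ for $\beta\in Q$.

For dominant $x$, let $\chi_x\in\Z[\Gamma]$ be the character of $V_x$, placed in level $|x|$. We write $\chi=\chi_\La$ and $\chi_x\chi_y=\sum_w N_{xy}^w\chi_w$. We call $x$ a \emph{vertex} if $|x|\ge0$ and $V_x\subset V^{\ot|x|}$. The vertices form a semigroup.

For vertices $x,y$ with $|y|=|x|+1$, fix a vector space $W(x,y)$ of dimension $N_{x\La}^y$. For $|y|=|x|+k$ put
$$W(x,y)=\bigoplus_{\ww}\ W(w_0,w_1)\ot\cdots\ot W(w_{k-1},w_k),$$
where $\ww=(w_0,\dots,w_k)$ runs over the paths from $w_0=x$ to $w_k=y$. The differences $w_j-w_{j-1}$ are the \emph{steps} of $\ww$. Let $W(y)=W(0,y)$. The \emph{path algebra} $\PP$ of $V$ is the tower of algebras $\bigoplus_{|y|=n}\End W(y)\cong\End_\g(V^{\ot n})$.

\subsection{Braid rigidity}
Let $\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n\in B_n$ be the full twist.

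\begin{definition}\label{def}
A \emph{representation of type $\PP$} is a family $\pi$ of operators $\sigma(x,y)\in GL(W(x,y))$, for $|y|=|x|+2$, with the following properties.
\begin{itemize}
\item[(a)] Let $\sigma_i$ act on the summand of $W(x,y)$ with given vertices $w_j$, $j\neq i$, through $\sigma(w_{i-1},w_{i+1})$. This defines a representation of $B_k$, where $k=|y|-|x|$.
\item[(b)] For every vertex $y$, the element $\Delta^2_{|y|}$ acts on $W(y)$ by a scalar $z_y$.
\end{itemize}
Two such families are \emph{equivalent} if one is carried to the other by linear isomorphisms of the spaces $W(x,y)$ with $|y|=|x|+1$.
\end{definition}

If $V$ has the multiplicity 1 property, this is the notion of \cite[Section 1.5]{MW1}, in the block form described in Section 1.6 and used in Section 4 of that paper. The blocks may depend on the level. Equivalent families give isomorphic $B_n$-modules $W(y)$ for all $y$. Multiplying all blocks by $\theta\in\C^\times$ gives another family $\theta\pi$ of type $\PP$.

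\subsection{Matrix blocks}
The space $W(x)\ot W(x,y)$ is a summand of $W(y)$, and the subgroups of $B_{|y|}$ on the first $k$ and on the last $k$ strands are conjugate. Hence
\begin{equation}\label{conj}
\text{if $a\in\C B_k$ kills all $W(\nu)$ with $|\nu|=k$, then it kills all $W(x,y)$ with $|y|-|x|=k$.}
\end{equation}

Let $c=c_{k,l}\in B_{k+l}$ be the positive braid in which the last $l$ strands pass under the first $k$ strands. In $\bar c=c_{l,k}^{-1}$ they pass over them. Let $Z_j$ be the operator which multiplies the summand of the path $\ww$ by $z_{w_j}$.

\begin{lemma}\label{JM}
On $W(x,y)$, with $|y|-|x|=k+l$, we have $\bar c=(z_xz_y)^{-1}Z_l\,c\,Z_k$.
\end{lemma}

\begin{proof}
Let $n=|x|$, and let $c_{k,l}$ and $c_{l,k}$ act on the last $k+l$ strands of $B_{n+k+l}$. The rule for the full twist of a union of two bundles of strands gives
$$\Delta_{n+k+l}^2\Delta_{n+k}^{-2}=c_{l,k}\,\Delta_{n+l}^2\Delta_n^{-2}\,c_{k,l}.$$
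On $W(x)\ot W(x,y)$ this reads $z_yZ_k^{-1}=z_x^{-1}c_{l,k}Z_lc_{k,l}$.
\end{proof}

\section{Examples}

\subsection{Tensor product rules}\label{rules}
We write $\Sing(M)_y$ for the space of highest weight vectors of weight $y$ in a module $M$. We use two standard facts.
\begin{itemize}
\item[(T1)] Taking the coefficient of the highest weight vector of $V_x$ identifies $\Sing(V_x\ot V_y)_{x+\eta}$ with the space of all $u\in(V_y)_\eta$ such that $E_i^{x(\al_i^\vee)+1}u=0$ for all $i$, see \cite{PRV}. So $N_{xy}^{x+\eta}\le\dim(V_y)_\eta$. Equality holds if $\eta=y$, and also if $x$ is far from the walls, that is, if all $(x,\al_i)$ are large enough.
\item[(T2)] If $\xi\ne x$ is a weight of $V_x$, then $C_\xi<C_x$. This applies to all dominant $\xi<x$.
\end{itemize}

The \emph{support} of $\La$ is the set of nodes $i$ with $(\La,\al_i)>0$. We number the nodes of the Dynkin diagram by weakly increasing distance from the support. Put $i^-=0$ if $i$ lies in the support. Otherwise let $i^-$ be a neighbor of $i$ which is closer to the support. Define
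$$\eta_0=\La,\qquad \eta_i=\eta_{i^-}-\al_i\quad(1\le i\le r).$$
These elements form a basis of $\Gamma$. Let $Q_j=\Z\al_1+\dots+\Z\al_j$.

\begin{lemma}\label{basis}
{\rm(a)} We have $(\eta_k,\al_i)\ge0$ for $k<i$, and $(\eta_{i^-},\al_i)>0$.

{\rm(b)} Each $\eta_i$ is a weight of $V$ of multiplicity $1$, and $\eta_{i^-}+\al_i$ is not a weight.

{\rm(c)} If $0\ne\beta\in Q_j$, then $(\eta_k,\beta)\ne0$ for some $k<j$.
\end{lemma}

\begin{proof}
The element $\La-\eta_i$ is the sum of the simple roots along a chain $i_1<\dots<i_s=i$ in the diagram, of which only $i_1$ lies in the support. This gives (a), and shows that $\eta_{i^-}+\al_i\not\le\La$. The operators $F_{i_1},\dots,F_{i_s}$ act nontrivially on the highest weight vector only if applied in this order. This gives (b).

If (c) fails, then $\beta$ is orthogonal to $\La,\al_1,\dots,\al_{j-1}$. So $\beta$ is a multiple of the $j$-th fundamental weight of the subdiagram $\{1,\dots,j\}$. Its coefficients are nonzero and of one sign on the connected component of $j$, and zero elsewhere. This component meets the support. Hence $(\La,\beta)\neq0$, a contradiction.
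\end{proof}

The module $V$ is faithful for a connected group with Lie algebra $\g$, so $V_{2\rho}$ occurs in a tensor power of $V$. Thus there are vertices arbitrarily far from the walls. By (T1), we can add to such a vertex any bounded sum of the $\eta_j$. Hence every finite subset of $\Gamma$ has a translate which consists of vertices far from the walls.

\subsection{Quantum groups}\label{qg}
Assume that $q\in\C^\times$ is not a root of unity. We use $U_q\g$ with the coproduct
\begin{equation}\label{coproduct}
\Delta(E_i)=E_i\ot K_i^{-1}+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+K_i\ot F_i,
\end{equation}
where $K_i$ acts on the weight $\eta$ by $q^{(\al_i,\eta)}$. Its finite dimensional type 1 modules are semisimple, and the simple ones have the classical characters \cite{Ja}. We denote them again by $V_x$. The map in (T1) is still injective.

Let $v_0\in V$ be a highest weight vector. The $R$-matrix gives a module endomorphism $R_q$ of $V\ot V$, which we normalize so that
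\begin{equation}\label{Rtop}
R_q(u\ot v_0)=q^{\langle\eta,\La\rangle}\,v_0\ot u\qquad(u\in V_\eta).
\end{equation}
This property determines $R_q$, because $V\ot v_0$ generates $V\ot V$. In the resulting representation of $B_n$, the full twist acts on the $V_y$-isotypic part of $V^{\ot n}$ by $q^{C_y-C_{n\La}}$. On a summand $V_\nu$ of multiplicity 1 in $V\ot V$, the map $R_q$ acts by $\pm q^{(C_\nu-C_{2\La})/2}$, with a sign independent of $q$. See \cite{Dr} and \cite{LR} for these facts.

Taking $W(x,y)=\Sing(V_x\ot V)_y$ for $|y|=|x|+1$, we obtain a representation $\pi_q$ of type $\PP$, with $W(y)=\Sing(V^{\ot|y|})_y$.

\begin{lemma}\label{param}
The eigenvalues of $\pi_q(\sigma_1)$ on the spaces $W(\nu)$, $|\nu|=2$, determine $p=q^2$. One of them is $1$, and one of them is not a root of unity.
\end{lemma}

\begin{proof}
Let $i$ lie in the support, and let $m=\La(\al_i^\vee)$. The eigenvalue for $\nu=2\La$ is $1$. For $\nu=2\La-\al_i$ it is $\pm p^{-d_im}$. If $m\ge2$, the eigenvalue for $\nu=2\La-2\al_i$ is $\pm p^{-d_i(2m-1)}$. So $p^{d_i}$ is determined, and we are done if the support contains a short root.

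Otherwise consider a shortest chain from the support to a short simple root, and let $i$ be its first node. Suppose the chain has type $B_s$. Let $\beta$ be twice the sum of its simple roots. The rules for spherical harmonics of degree $m$ show that $\nu=2\La-\beta$ has multiplicity 1. The eigenvalue there is $\pm p^{-(4m+2s-3)}$. Together with $p^2$, this determines $p$.

Suppose the chain has type $G_2$, so that $\La=m\La_2$ with $\La_2$ the highest root. Since $V_{2\La_1}\subset V_{\La_2}^{\ot2}$, the weight $\nu=(2m-2)\La_2+2\La_1$ occurs in $V\ot V$. The operator $\sigma_1^2$ acts there by $p^{-(12m+4)}$. Together with $p^3$, this determines $p$.
\end{proof}

\subsection{Non-rigid representations for $G_2$}

\begin{example}\label{TL}
Let $V=V_{\La_1}$ be the 7-dimensional representation of $G_2$. The representation ring is a polynomial ring in the two fundamental characters. For $s\in\C$, let $\lambda\mapsto\delta_\lambda(s)$ be the ring homomorphism with $\delta_{\La_1}=2$ and $\delta_{\La_2}=s$.

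No polynomial $\delta_\lambda(s)$ vanishes identically. Indeed, the condition $\dim_qV=2$ means that $u=q^2$ is a root of
$$f(u)=u^{10}+u^9+u^6-u^5+u^4+u+1.$$
As $f(1)=5$ and $f$ does not vanish at a primitive fifth root of unity, $f$ is not a product of cyclotomic polynomials. So it has a root which is not a root of unity. For this root all $q$-dimensions are nonzero, by Weyl's formula. Hence all $\delta_\lambda(s)$ are nonzero for $s$ outside a countable set.

For such $s$, fix square roots of the $\delta_\lambda$. Define $\Omega$ on a block $W(x,y)$ to be $0$, unless $x$ and $y$ have the same weight. In that case let its entry for the paths through $w$ and $w'$ be $\sqrt{\delta_w}\sqrt{\delta_{w'}}/\delta_x$. This is the path model of the Temperley--Lieb algebra \cite{GHJ}, so $\Omega_i^2=2\Omega_i$ and $\Omega_i\Omega_{i\pm1}\Omega_i=\Omega_i$. Therefore the operators $\sigma_i=1-\Omega_i$ are involutions which satisfy the braid relations, and all full twists act as $1$.

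We obtain a nonabelian representation of type $\PP$. For every $s$, the generator $\sigma_1$ acts by $-1$ on the trivial summand of $V\ot V$ and by $1$ on the other three. The diagonal entry of $\sigma_2$ at the path $0\to\La_1\to\La_2\to\La_1$ is $1-s/2$. So different values of $s$ give inequivalent representations.
\end{example}

\section{Eigenvalues}

In this section $\pi$ is a representation of type $\PP$.

\subsection{Characters of matrix blocks}
The character of $W(x,y)$ is the one we would expect if $\pi$ came from a tensor category.

\begin{proposition}\label{char}
For $a\in\C B_k$ and $|y|-|x|=k$ we have
$$\tr(a|W(x,y))=\sum_{|\nu|=k}N_{x\nu}^y\,\tr(a|W(\nu)).$$
In particular, $a$ has the same eigenvalues, with multiplicities, on $W(x,y)$ and on $\bigoplus_\nu N_{x\nu}^yW(\nu)$.
\end{proposition}

\begin{proof}
Put $f(x)=\sum_y\tr(a|W(x,y))\chi_y$. We must show that $f(x)=\chi_xf(0)$. In $B_{k+1}$, the copies of $a$ on the first $k$ and on the last $k$ strands are conjugate. Comparing their traces gives
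$$\chi f(x)=\sum_wN_{x\La}^wf(w).$$
From now on we evaluate all elements of $\C[\Gamma]$ at a fixed homomorphism $\Gamma\to\R_{>0}$. It suffices to show that $g(x)=f(x)/\chi_x$ is constant on the vertices.

By \eqref{conj}, the eigenvalues of $a$ on all spaces $W(x,y)$ lie in one finite set. Hence $|f(x)|\le\mathrm{const}\cdot\chi_x\chi^k$, and $g$ is bounded. For each vertex $y$ define a Markov operator by
$$(P_yg)(x)=\sum_w\frac{N_{xy}^w\chi_w}{\chi_x\chi_y}\,g(w).$$
These operators commute, and $P_\La g=g$. Moreover $P_\La^n=\sum_{|y|=n}p_yP_y$ with all $p_y>0$. Passing to real and imaginary parts, we may assume that $g$ is real.

Fix $y$, and let $g_1=P_yg-g$ and $M=\sup g_1$. The function $M-g_1$ is nonnegative and fixed by $P_\La$. Hence $M-g_1\ge p_y^jP_y^j(M-g_1)$ for all $j\geq 0$. If $g_1(x)>M-\varepsilon$, we obtain
$$2\sup|g|\ \ge\ (P_y^Jg-g)(x)=\sum_{j<J}(P_y^jg_1)(x)\ \ge\ JM-\varepsilon\sum_{j<J}p_y^{-j}.$$
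Letting $\varepsilon\to0$ and then $J\to\infty$ gives $M\le0$. The same holds for $-g$, so $P_yg=g$. At $x=0$ this says $g(y)=g(0)$. The last statement follows by considering the powers of $a$.
\end{proof}

\subsection{Calculation of the twists}
For $x\in\Gamma$ put $h_0(x)=C_x-C_{|x|\La}$. Then
\begin{equation}\label{second}
h_0(x+a+a')-h_0(x+a)-h_0(x+a')+h_0(x)=2\langle a,a'\rangle.
\end{equation}

\begin{proposition}\label{twist}
Assume that $\sigma_1$ acts on $W(2\La)$ by $1$, and that some eigenvalue of $\sigma_1$ is not a root of unity. Then there is a homomorphism $\deg:\C^\times\to\R$ such that $\deg z_x=h_0(x)$ for all vertices $x$.
\end{proposition}

\begin{proof}
Choose a homomorphism $\deg$ which does not vanish on the given eigenvalue, and put $h(x)=\deg z_x$. Lemma \ref{JM} gives $(\sigma Z_1)^2=z_xz_y$ on each block $W(x,y)$. We take determinants, and compute $\det\sigma$ by Proposition \ref{char}. Since $\sigma_1^2=z_\nu$ on $W(\nu)$, we find
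\begin{equation}\label{rec}
\sum_wN_{x\La}^wN_{w\La}^y\bigl(h(x)-2h(w)+h(y)\bigr)=\text{coefficient of $\chi_y$ in $\chi_xS$},
\end{equation}
where
$$S=\sum_{|\nu|=2}h(\nu)\dim W(\nu)\,\chi_\nu=\sum_\gamma S_\gamma e^\gamma.$$
As $h(0)=h(\La)=0$, this recursion shows that $S$ determines $h$.

Let $\tau_a$ be the shift of functions by $a\in\Gamma$. The shifts span a copy of $\C[\Gamma]$, with augmentation ideal $\m$. For $x$ far from the walls, \eqref{rec} becomes
\begin{equation}\label{far}
(\partial_\gamma h)(x)=S_\gamma,\qquad\text{where}\quad \partial_\gamma=\sum_{\eta+\eta'=\gamma}m_\eta m_{\eta'}(\tau_\eta-1)(\tau_{\eta'}-1).
\end{equation}
For a symmetric bilinear form $B$ on $\Gamma\ot\C$, put $\Phi(B)=\sum m_\eta m_{\eta'}B(\eta,\eta')e^{\eta+\eta'}$.

The map $\Phi$ is injective. Indeed, let $\xi$ be a real linear form on $\Gamma$. The value of $\Phi(B)$ at $e^\xi$ is $B(u,u)$, where $u=\sum m_\eta e^{\xi(\eta)}\eta$. The map $\xi\mapsto u$ has positive definite derivative, because the weights span $\Gamma$. So its image is open in $\Gamma\ot\R$.

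We claim that the ideal $I$ generated by the $\partial_\gamma$ is $\m^2$. Injectivity of $\Phi$ means that the $\partial_\gamma$ span $\m^2/\m^3$. So $I+\m^j=\m^2$ for all $j\ge3$. A common zero $t:\Gamma\to\C^\times$ of the $\partial_\gamma$ satisfies $\bigl(\sum m_\eta(t(\eta)-1)e^\eta\bigr)^2=0$, so $t=1$. Hence $I$ contains a power of $\m$, and the claim follows.

Thus each $(\tau_a-1)(\tau_{a'}-1)$ is a linear combination of shifts of the $\partial_\gamma$. By \eqref{far}, the number
$$B(a,a')=\bigl((\tau_a-1)(\tau_{a'}-1)h\bigr)(x)$$
does not depend on $x$, provided a large enough ball around $x$ consists of vertices far from the walls. Such $x$ exist by Section \ref{rules}. It follows that $B$ is a real symmetric bilinear form, and $S=\Phi(B)$.

Now $S$ is invariant under the Weyl group, and $\Phi$ is injective and equivariant. So $B$ is invariant, and $B(a,a')=2A\langle a,a'\rangle+A'|a||a'|$ for some $A,A'\in\R$. Here $A'=B(\La,\La)=S_{2\La}=h(2\La)=0$.

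The same reasoning applies to $\pi_q$ with $q=\exp(1)$ and the homomorphism $\log|\cdot|$. There $h=h_0$, and $B=2\langle\ ,\ \rangle$ by \eqref{second}. So $h$ and $Ah_0$ satisfy \eqref{rec} with the same $S$, and $h=Ah_0$. Our choice of $\deg$ gives $A\ne0$, and we replace $\deg$ by $A^{-1}\deg$.
\end{proof}

\section{Rigidity of path representations}

\subsection{Main result}

\begin{theorem}\label{main}
Let $V$ be a nontrivial simple module of a complex simple Lie algebra, with path algebra $\PP$. Let $\pi$ be a representation of type $\PP$ such that the ratio of some two eigenvalues of $\sigma_1$ is not a root of unity. Then $\pi$ is equivalent to $\theta\pi_q$ for some $\theta\in\C^\times$ and some $q$ which is not a root of unity.

The numbers $\theta$ and $q^2$ are determined by $\sigma_1$, and either square root of $q^2$ may be taken. In particular, two such representations which agree on $B_2$ are equivalent.
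\end{theorem}

By Lemma \ref{param}, every $\theta\pi_q$ satisfies the hypothesis. By Example \ref{TL}, both the classification and the rigidity statement fail without it.

\subsection{Outline of proof}
After multiplying $\pi$ by a scalar, we may assume the hypotheses of Proposition \ref{twist}. We fix $\deg$ as given there. The proof has four steps.

1. We find an idempotent in a braid group algebra which behaves like a simple module with a generic highest weight $\mu$. Braiding with it shifts all paths by $\mu$, and this shift is injective.

2. Far from the walls, we compare over-crossings with under-crossings to obtain a basis in which every block of $\sigma$ is triangular. These blocks can be made independent of the vertex.

3. The resulting solution of the Yang--Baxter equation contains the generators of a quantum group, and it equals $R_q$.

4. The shift embeds each $W(y)$ in a tensor power of $V$. The twists force these embeddings to form an equivalence with $\pi_q$.

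\subsection{An idempotent with generic highest weight}

\begin{lemma}\label{idem}
Let $H\ge1$. There are a vertex $\mu$ and an element $\ee\in\C B_{|\mu|}$, acting as an idempotent with $\Delta_{|\mu|}^2\ee=z_\mu\ee$, for which the following holds. Put
$$\ell(\xi)=(\mu+\rho,\xi),\qquad \|\ell\|=\max_i\ell(\al_i),\qquad\psi=\sum_{|\nu|=|\mu|}\rk(\ee|W(\nu))\,\chi_\nu.$$

{\rm(a)} The weight $\mu$ is regular, and all $\mu\pm\eta_j$ are vertices. The function $(\mu,\cdot)$ takes distinct values on the elements of $Q_+$ of height at most $H$.

{\rm(b)} The character $\chi_\mu$ occurs once in $\psi$. Every weight $\xi$ of $\psi-\chi_\mu$ satisfies $\ell(\mu-\xi)>H\|\ell\|$.
\end{lemma}

\begin{proof}
We first choose a large integer $M$, and then a large integer $L$. Consider the sequence $\ww$ which starts at $0$ and whose $j$-th segment consists of $LM^{r-j}$ steps $\eta_j$, for $j=0,\dots,r$. We add a \emph{tail} of steps $\eta_0,\dots,\eta_r$, and count it as part of segment $r$. Let $\mu$ be the endpoint.

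Let $w$ be either end of a step in segment $j\ge1$, and let $0\neq\beta\in Q_j$. By Lemma \ref{basis}(c), the first $k$ with $(\eta_k,\beta)\ne0$ satisfies $k<j$. If $\beta$ ranges over a given finite set and $M$ is large, then
\begin{equation}\label{estimate}
(w,\beta)\ \text{has the sign of}\ (\eta_k,\beta),\qquad\text{and}\qquad|(w,\beta)|\ge L.
\end{equation}
By Lemma \ref{basis}(a), this gives $(w,\al_i)\ge L$ for $i\le j$. For $i>j$, the operator $E_i$ kills $V_{\eta_j}$. So (T1) shows that $\ww$ is a path, and that all its edges have multiplicity 1. The same is true if we omit or repeat one step of the tail. Together with \eqref{estimate} for $w=\mu$, this proves (a).

The elements $\Delta_k^2$, $k\le|\mu|$, commute and act diagonalizably. Let $\ee$ be a polynomial in them which projects onto their joint eigenspace for the eigenvalues $z_{w_k}$. It acts as an idempotent on all $W(x,y)$, by \eqref{conj}. Its image in $W(\nu)$ is the sum over certain paths $\ww'$, which include $\ww$ if $\nu=\mu$. By Proposition \ref{twist}, these paths satisfy $C_{w_k'}=C_{w_k}$ for all $k$. Let $\eta$ and $\eta'$ be the $k$-th steps of $\ww$ and $\ww'$, and let $\delta=w_k'-w_k$. Comparing the indices $k$ and $k-1$ gives
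\begin{equation}\label{tie}
2(w_k+\rho,\eta'-\eta)+2(\delta,\eta')=\|\eta'\|^2-\|\eta\|^2.
\end{equation}

Suppose that $\delta=0$ and that the $k$-th step lies in segment $j$. Since $k\La-w_k\in Q_j$ and all steps are $\le\La$, we have $\eta'-\eta\in Q_j$. Then \eqref{estimate} and \eqref{tie} force $\eta'=\eta$. So $\ww$ is the only such path which ends at $\mu$, and $\chi_\mu$ occurs once in $\psi$.

Next suppose that $\ww'$ ends at $\nu$ with $\|\nu-\mu\|<\varepsilon L$, where $\varepsilon>0$ is a small constant independent of $L$. We go backwards through the tail, starting with $\delta=\nu-\mu$. At each step, \eqref{estimate} and \eqref{tie} force $\eta'=\eta$ and then $(\delta,\eta)=0$. So $\delta$ is orthogonal to all $\eta_j$, and $\nu=\mu$.

Hence every other constituent $\chi_\nu$ of $\psi$ has $\|\nu-\mu\|\ge\varepsilon L$. It also has $\|\nu+\rho\|=\|\mu+\rho\|$. For a weight $\xi$ of $V_\nu$ we obtain
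$$\ell(\mu-\xi)\ge\ell(\mu-\nu)=\tfrac12\|\mu-\nu\|^2\ge\tfrac12\varepsilon^2L^2.$$
As $\|\ell\|=O(L)$, this proves (b).
\end{proof}

We apply the lemma twice. Let $\mu_1,\ee_1,\psi_1$ be given by $H=1$. They will be needed only in Lemma \ref{nonzero}. Now fix an integer $n\ge\max(3,2|\mu_1|)$. Let $H$ be $n$ times the height of $\La-\La_{\min}$, where $\La_{\min}$ is the lowest weight of $V$. Let $\mu,\ee,\psi,\ell$ be given by this $H$.

\subsection{Shifting paths}
We let the letter $V$ stand for one strand, and the letter $X$ for a bundle of $|\mu|$ strands to which $\ee$ is applied. A word $\mathsf u$ in these letters defines a subspace $W_{\mathsf u}(x,y)\subset W(x,y)$. We decompose it according to the vertices between the letters, and again speak of paths and steps. Crossings of adjacent letters map these spaces to each other and satisfy the braid relations.

By Proposition \ref{char}, $\dim W_X(x,y)$ is the coefficient of $\chi_y$ in $\chi_x\psi$. So every step of a letter $X$ is a weight $\xi$ of $\psi$, and $\ell(\xi)<\ell(\mu)$ unless $\xi=\mu$. Each $W_X(x,x+\mu)$ is a line, in which we fix a basis vector. The space $W_{XX}(x,x+2\mu)$ is also a line, and the crossing acts on it by a scalar $a(x)\ne0$.

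Define
$$\phi:W_{\mathsf u}(x,y)\to W_{\mathsf u}(x+\mu,y+\mu)$$
as follows. Append the basis vector of $W_X(y,y+\mu)$, move this letter $X$ to the front by positive crossings, and take the coefficient of the basis vector of $W_X(x,x+\mu)$. The map $\phi$ commutes with all crossings of letters of $\mathsf u$. For words with one letter we write $\kappa$ instead of $\phi$.

Following the moving letter, we see that $\phi$ sends a path $(w_j)$ to paths $(w_j+\xi_j)$, where the $\xi_j$ are weights of $\psi$. The terms with $\xi_j=\mu$, for one given $j$, form the operator $\phi\ot\phi$ for the two subwords meeting at $w_j$. In particular, for a word with two letters,
\begin{equation}\label{two}
\phi=\kappa\ot\kappa+\text{terms which strictly lower the value of $\ell$ on the first step}.
\end{equation}

\begin{proposition}\label{inj}
The map $\kappa$ is injective on every space $W_V(x,x+\eta)$.
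\end{proposition}

\begin{proof}
We first show that $\kappa$ is injective on $W_X(x,x+\mu-\beta)$ for all $x$ if $\ell(\beta)\le H\|\ell\|$. We use induction on $\ell(\beta)$. For $\beta=0$ the map is given by $a(x)$.

Let $\beta\neq0$, and put $w=x+\mu-\beta$ and $y=w+\mu$. Suppose the kernel $K$ of $\kappa$ on $W_X(x,w)$ is nonzero. By appending a basis vector, we view $K$ as a subspace of $W_{XX}(x,y)$. The paths in this space have steps $(\mu-\beta_1,\mu-\beta_2)$ with $\beta_1+\beta_2=\beta$. The path through $w$ is the lowest one, so $\phi(K)=0$ by \eqref{two}.

Let $u\in K$. Then $\phi(cu)=c\phi(u)=0$. The component of $cu$ with $\beta_1=0$ is $\kappa(u)=0$. On the paths with $\beta_1,\beta_2\ne0$, the map $\kappa\ot\kappa$ is injective by induction. So \eqref{two} shows that $cu$ has no components on these paths, and then that $cu\in K$. Thus $K$ is invariant under $c$. By Lemma \ref{JM}, $c^2$ acts on $K$ by $z_xz_y/z_w^2$.

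Now append one more step $\mu$. On the resulting copy of $K$ in $W_{XXX}(x,y+\mu)$, the first crossing acts as $c$ and the second acts by the scalar $a(w)$. The braid relation forces $c=a(w)$ on $K$. Lemma \ref{JM} and \eqref{second} give $\deg a(w)^2=2\langle\mu,\mu\rangle$. Therefore
$$h_0(x)-2h_0(w)+h_0(y)=2\langle\mu,\mu\rangle=h_0(w-\mu)-2h_0(w)+h_0(y),$$
that is, $C_x=C_{x-\beta}$. On the other hand, $\mu-\beta$ is not a weight of $\psi-\chi_\mu$, by Lemma \ref{idem}(b). So $V_w\subset V_x\ot V_\mu$, and $x-\beta=w-\mu$ is a weight of $V_x$. This contradicts (T2).

We now prove the proposition by descending induction on $\ell(\eta)$. Let $u\in W_V(x,x+\eta)$ with $\kappa(u)=0$, and view $u$ in $W_{VX}(x,x+\eta+\mu)$. It lies on the lowest path, so $\phi(u)=0$ and hence $\phi(cu)=0$. The vector $cu\in W_{XV}(x,x+\eta+\mu)$ is a sum over paths with steps $(\mu-\beta,\eta+\beta)$. The component with $\beta=0$ is $\kappa(u)=0$. For the others we have $0<\ell(\beta)\le\ell(\La-\La_{\min})\le H\|\ell\|$. So $\kappa\ot\kappa$ is injective on them, by the first part and by induction. Hence $cu=0$, and $u=0$.
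\end{proof}

From now on we consider only words of $k\le n$ letters $V$. We call an operator \emph{triangular} if it sends each path $\ww$ to paths $\ww'$ with $w_j'-w_0'\le w_j-w_0$ for all $j$. Given a set $I$ of indices, its \emph{$I$-part} consists of the terms for which equality holds for all $j\in I$. Taking the $I$-part is multiplicative on operators which satisfy the inequalities for $j\in I$. If $I$ consists of all indices, we speak of the \emph{leading term}.

The map $\phi$ is triangular. Indeed, $\mu-\xi_j$ is a difference of two weights of $V^{\ot j}$, so $\ell(\mu-\xi_j)\le H\|\ell\|$. By Lemma \ref{idem}(b), $\xi_j$ is a weight of $V_\mu$, and $\xi_j\le\mu$. The leading term of $\phi$ is $\kappa^{\ot k}$, so $\phi$ is injective.

\subsection{Triangular form of the blocks}
We call a vertex $x$ \emph{$k$-stable} if $\dim W(x,x+\gamma)=\dim(V^{\ot k})_\gamma$ for all $\gamma$ of level $k$. Equivalently, every edge $(w,w+\eta)$ among the first $k$ steps from $x$ has the full multiplicity $m_\eta$. We say \emph{stable} for $n$-stable. Vertices far from the walls are stable. If $x$ is $k$-stable, then so is $x+\mu$, and $\phi$ is bijective on the paths of length $k$ from $x$. In this subsection, paths of length $k$ start at $k$-stable vertices.

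For $A\subset\{1,\dots,k\}$, define $\phi_A$ like $\phi$, but let the moving letter pass over the strands in $A$. It is again triangular. Put $s(w)=z_{w+\mu}/z_w$. By Lemma \ref{JM},
\begin{equation}\label{allover}
\phi_{\{1,\dots,k\}}=\frac{s(x)}{s(y)}\,\phi\qquad\text{on }W(x,y).
\end{equation}
Observe that $\deg s(w)=2\langle w,\mu\rangle+\mathrm{const}$. So Lemma \ref{idem}(a) shows that $s$ takes distinct values on the possible vertices $w_j$, for given $x$ and $j$.

\begin{lemma}\label{moves}
{\rm(a)} If $A\subset A'$, then $\phi_A\phi_{A'}=\phi_{A'}\phi_A$.

{\rm(b)} If $i$ and $i+1$ both lie in $A$, or both lie outside $A$, then $\phi_A\sigma_i=\sigma_i\phi_A$.

{\rm(c)} For $k=2$ we have $\phi_{\{1\}}\sigma=\sigma\phi_{\{2\}}$.
\end{lemma}

\begin{proof}
Parts (b) and (c) are cabled braid relations. For (c) the relation is $\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^{-1}$.

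The two products in (a) are matrix coefficients of braids with two moving letters $X$. We can draw both braids in five layers. From bottom to top, these contain the strands in $A$, the moving letter for $A$, the strands in $A'\setminus A$, the moving letter for $A'$, and the remaining strands. So the crossing of the two moving letters slides from one end of the word to the other. This gives $a(x)^{-1}\phi_{A'}\phi_A=a(y)^{-1}\phi_A\phi_{A'}$ on $W(x,y)$. The case $A=A'=\emptyset$ shows that $a(x)=a(y)$ if $W(x,y)\ne0$.
\end{proof}

For $1\le j<k$ put $T_j=\phi^{-1}\phi_{\{1,\dots,j\}}\in\End W(x,y)$. By Lemma \ref{moves}, these operators commute with each other and with $\phi$, and $T_j$ commutes with $\sigma_i$ for $i\ne j$. The operator $T_j$ is triangular. By \eqref{allover}, its $\{j\}$-part acts on the paths with given $w_j$ by the scalar $s(x)/s(w_j)$. As these scalars are distinct, $T_j$ is diagonalizable.

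Let $p_\ww$ be the projection onto the summand of the path $\ww$. Let $\Pi_\ww$ be the joint eigenprojection of the $T_j$ for the eigenvalues $s(x)/s(w_j)$. It is a polynomial in the $T_j$, so it is triangular with leading term $p_\ww$. Hence
$$J=\sum_\ww\Pi_\ww\,p_\ww$$
is triangular with leading term $1$, and $J^{-1}T_jJ$ acts on $\ww$ by $s(x)/s(w_j)$. For $k=2$ we define $R(x)=J^{-1}\sigma J$, acting on $\bigoplus_yW(x,y)$.

\begin{proposition}\label{triang}
{\rm(a)} We have $J^{-1}\phi J=\kappa^{\ot k}$. The $\{k-1\}$-part of $J$ is $J\ot1$.

{\rm(b)} The operator $J^{-1}\sigma_iJ$ acts as $R(w_{i-1})$ on the steps $i$ and $i+1$.

{\rm(c)} We have $R(x)=D+\sum_{\beta>0}R_\beta$. Here $D$ sends the path with steps $(\eta,\eta')$ to the one with steps $(\eta',\eta)$, and $R_\beta$ sends it to the one with steps $(\eta'+\beta,\eta-\beta)$.

{\rm(d)} On the path with steps $(\eta,\eta')$, the operator $D^2$ is the scalar $z_xz_{x+\eta+\eta'}/(z_{x+\eta}z_{x+\eta'})$, which has degree $2\langle\eta,\eta'\rangle$.
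\end{proposition}

\begin{proof}
(a) The operator $J^{-1}\phi J$ is triangular, invertible, and intertwines the diagonal operators $J^{-1}T_jJ$ at $x$ and at $x+\mu$. Comparing leading terms, we see that these diagonal operators have the same entries. So $J^{-1}\phi J$ equals its leading term. For $j<k-1$, the $\{k-1\}$-part of $T_j$ is $T_j\ot1$, and that of $T_{k-1}$ is diagonal. This gives the second claim.

(b) Let $I$ consist of all indices $j\neq i$. The operator $J^{-1}\sigma_iJ$ commutes with $J^{-1}T_jJ$ for $j\neq i$, so it equals its $I$-part. The $I$-part of $T_j$ is diagonal for $j\ne i$. By \eqref{allover}, the $I$-part of $T_i$ is $s(x)/s(w_{i-1})$ times the operator $T_1$ for the steps $i,i+1$. So the $I$-part of $J$ is the operator $J$ for these two steps, and (b) follows.

(c) Let $k=2$. We label a path from $x$ to $y$ by its middle vertex $w$, and put $w^*=x+y-w$. By Lemma \ref{moves}(c), $T_1\sigma=\sigma T'$ with $T'=\phi^{-1}\phi_{\{2\}}$. The operator $T'$ is triangular with leading term $s(w)/s(y)$. So $R(x)^{-1}$ maps the summand $w$ onto the eigenspace of $J^{-1}T'J$ for the eigenvalue $s(x)/s(w)$.

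If $s(x)/s(w)=s(w')/s(y)$, then $(\mu,w'-w^*)=0$. This forces $w'=w^*$, by Lemma \ref{idem}(a). Hence this eigenspace involves only paths $\le w^*$, and it projects isomorphically onto the summand $w^*$. It follows that $R(x)=D\Theta$, where $D$ maps each summand $w$ isomorphically onto the summand $w^*$, and $\Theta$ is triangular with leading term $1$.

(d) Put $\Theta'=\Theta J^{-1}Z_1J$. It is triangular with leading term $Z_1$. By Lemma \ref{JM} we have $(D\Theta')^2=z_xz_y$. So $D\Theta'D=z_xz_y\Theta'^{-1}$ is triangular. As $w\mapsto w^*$ reverses the order, this forces $\Theta'=Z_1$. Hence $(DZ_1)^2=z_xz_y$, and the degree is given by \eqref{second}.
\end{proof}

\subsection{A constant solution of the braid relation}
Let $x\in\Gamma$ be arbitrary. By Lemma \ref{idem}(a), $x+m\mu$ is a stable vertex for all large $m$. Let $U(x,\eta)$ be the direct limit of the spaces $W(x+m\mu,x+m\mu+\eta)$ under $\kappa$. It has dimension $m_\eta$. By Proposition \ref{triang}, we obtain operators $R(x)$ on $\bigoplus U(x,\eta)\ot U(x+\eta,\eta')$ for all $x\in\Gamma$, and they satisfy the braid relation.

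We shall often take components of the relation $R_1R_2R_1=R_2R_1R_2$, where the numerical subscripts denote positions. Number the three strands by their initial positions. When the strands $i<j$ cross, some $\beta_{ij}\in Q_+$ is transferred from the weight of strand $i$ to that of strand $j$. So strand 1 loses $\beta_{12}+\beta_{13}$, and strand 3 gains $\beta_{13}+\beta_{23}$.

\begin{proposition}\label{const}
There are a graded vector space $U=\bigoplus U_\eta$ and isomorphisms $U(x,\eta)\cong U_\eta$ under which all $R(x)$ become the same operator $R\in\End(U\ot U)$. Moreover, there is a bicharacter $b$ of $\Gamma$ such that
$$D(u\ot u')=b(\eta,\eta')\,u'\ot u\qquad(u\in U_\eta,\ u'\in U_{\eta'})$$
whenever $\eta$ or $\eta'$ is one of $\eta_0,\dots,\eta_r$. It satisfies $b(\La,\La)=1$ and $\deg\bigl(b(\gamma,\gamma')b(\gamma',\gamma)\bigr)=2\langle\gamma,\gamma'\rangle$.
\end{proposition}

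\begin{proof}
The component of the braid relation in which strand 3 gains nothing is
\begin{equation}\label{DDR}
D_1D_2R_1=R_2D_1D_2.
\end{equation}
In particular, $D$ satisfies the braid relation. Given basis vectors $l_j(x)$ of the lines $U(x,\eta_j)$, define isomorphisms $\tau_j:U(x,\eta)\to U(x+\eta_j,\eta)$ by
$$D\bigl(u\ot l_j(x+\eta)\bigr)=l_j(x)\ot\tau_ju.$$
Suppose that $\tau_jl_i(x)=l_i(x+\eta_j)$ for all $x$, where $i<j$. Then the braid relation for $D$, applied to $u\ot l_i\ot l_j$, gives $\tau_i\tau_j=\tau_j\tau_i$. We can arrange this for all $i<j$ by choosing $l_r,l_{r-1},\dots,l_0$ in this order. Indeed, the $\tau_j$ with $j>i$ already commute. So we can choose $l_i$ on coset representatives for $\sum_{j>i}\Z\eta_j$, and extend it by means of these $\tau_j$.

As the $\eta_j$ form a basis of $\Gamma$, the commuting maps $\tau_j$ identify every $U(x,\eta)$ with $U_\eta=U(0,\eta)$. By \eqref{DDR}, $\tau_j\ot\tau_j$ intertwines $R(x)$ with $R(x+\eta_j)$. So $R(x)=R$ is constant.

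Put $v_j=l_j(0)$, and write $l_j(x)=f_j(x)v_j$. Then
$$D(u\ot v_j)=\frac{f_j(x)}{f_j(x+\eta)}\,v_j\ot u$$
for all $x$. The ratio must be independent of $x$, so $f_j$ is a character of $\Gamma$. We define $b$ by $b(\cdot,\eta_j)=f_j^{-1}$.

By Proposition \ref{triang}(d), $D^2$ acts on $U_\eta\ot U_{\eta_j}$ by $s_j(x+\eta)/s_j(x)$, where $s_j(x)=z_{x+\eta_j}/z_x$ and $x$ is any stable vertex. The stable vertices contain arbitrarily large balls. So this scalar, as a function of $\eta$, extends to a character of $\Gamma$. Hence $D(v_j\ot u)$ is $u\ot v_j$ times a character evaluated at $\eta$. This character agrees with $b(\eta_j,\cdot)$ on the basis $\eta_0,\dots,\eta_r$, hence everywhere.

The formula for the degree holds on this basis by Proposition \ref{triang}(d). Finally, $b(\La,\La)$ is the eigenvalue of $\sigma$ on $W(x,x+2\La)$, which is $1$ by Proposition \ref{char}.
\end{proof}

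For stable $x$ and $k\le n$, the map $J^{-1}$ now gives an isomorphism of $B_k$-modules
\begin{equation}\label{stableiso}
W(x,x+\gamma)\cong(U^{\ot k})_\gamma.
\end{equation}

\subsection{Chevalley generators}
Let $v_j$ span $U_{\eta_j}$. We define operators $E_i,F_i$ on $U$, of degrees $\al_i$ and $-\al_i$, by
$$R_{\al_i}(v_{i^-}\ot u)=b(\eta_{i^-},\eta)\,E_iu\ot v_i,\qquad R_{\al_i}(u\ot v_i)=b(\eta,\eta_i)\,v_{i^-}\ot F_iu,$$
for $u\in U_\eta$. Evaluating $R_{\al_i}(v_{i^-}\ot v_i)$ in both ways gives $E_iv_i=t_iv_{i^-}$ and $F_iv_{i^-}=t_iv_i$, with the same $t_i\in\C$. Let $k_i$ and $k_i'$ act on $U_\eta$ by $b(\eta,\al_i)$ and $b(\al_i,\eta)^{-1}$, respectively.

\begin{lemma}\label{rel}
{\rm(a)} The operator $R$ commutes with $E_i\ot k_i'+1\ot E_i$ and with $F_i\ot1+k_i\ot F_i$.

{\rm(b)} We have $[E_i,F_j]=\delta_{ij}\,t_i(k_i-k_i')$.

{\rm(c)} If $t_i=0$, then $R_{\al_i}=0$.
\end{lemma}

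\begin{proof}
Let $u\in U_\eta$ and $u'\in U_{\eta'}$. We use throughout that $\al_i$ is not a sum of two nonzero elements of $Q_+$.

(a) The component of $R_2R_1(v_{i^-}\ot u\ot u')$ with last factor $v_i$ is
$$b(\eta_{i^-},\eta+\eta')\,(E_iu\ot k_i'u'+u\ot E_iu')\ot v_i.$$
The component of $R_1R_2(u\ot u'\ot v_i)$ with first factor $v_{i^-}$ is
$$b(\eta+\eta',\eta_i)\,v_{i^-}\ot(F_iu\ot u'+k_iu\ot F_iu').$$
The claim follows from the braid relation.

(b) Apply the braid relation to $v_{i^-}\ot u\ot v_j$, and take the component in $v_{j^-}\ot U\ot v_i$. Either $(\beta_{12},\beta_{13},\beta_{23})=(\al_i,0,\al_j)$, or $i=j$ and this triple is $(0,\al_i,0)$. We divide by the common factor $b(\eta_{i^-},\eta)b(\eta_{i^-},\eta_j)b(\eta,\eta_j)$. Then $R_1R_2R_1$ gives $F_jE_iu+\delta_{ij}t_ik_iu$, and $R_2R_1R_2$ gives $E_iF_ju+\delta_{ij}t_ik_i'u$.

(c) Apply the braid relation to $u\ot v_{i^-}\ot u'$, and take the component in which strand 1 loses $\al_i$ and strand 3 gains $\al_i$. The middle factor is again $v_{i^-}$, and we omit it. The terms with $\beta_{13}=\al_i$ contribute
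$$b(\eta,\eta_{i^-})\,b(\eta_{i^-},\eta')\bigl(b(\eta_{i^-},\al_i)-b(\al_i,\eta_{i^-})^{-1}\bigr)R_{\al_i}(u\ot u')$$
to $R_1R_2R_1-R_2R_1R_2$. The scalar is nonzero, because $b(\eta_{i^-},\al_i)b(\al_i,\eta_{i^-})$ has degree $2(\eta_{i^-},\al_i)>0$. The term of $R_1R_2R_1$ with $\beta_{12}=\beta_{23}=\al_i$ vanishes, as $\eta_{i^-}+\al_i$ is not a weight. Computing the corresponding term of $R_2R_1R_2$, we find that
$$R_{\al_i}(u\ot u')\ \text{is a scalar multiple of}\ (1\ot F_i)D(u\ot E_iu').$$
For $u=v_{i^-}$, this says that $E_iu'\ot v_i$ is a multiple of $t_iE_iu'\ot v_i$. So $t_i=0$ implies $E_i=0$, and then $R_{\al_i}=0$.
\end{proof}

\begin{lemma}\label{nonzero}
We have $t_i\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Let $k=|\mu_1|$ and $Y=\ee_1U^{\ot k}$. By \eqref{stableiso} and Proposition \ref{char}, the character of $Y$ is $\psi_1$. By Lemma \ref{idem}(b), the weight space of $Y\ot Y$ for $2\mu_1-\al_i$ is the sum of the two lines
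$$Y_{\mu_1}\ot Y_{\mu_1-\al_i}\qquad\text{and}\qquad Y_{\mu_1-\al_i}\ot Y_{\mu_1}.$$
The crossing $c=c_{k,k}$ transfers from the first factor to the second a sum of $k^2$ elements of $Q_+$, one for each elementary crossing. A diagonal entry of $c$ on the two lines requires this sum to be $\pm\al_i$. If $t_i=0$, this is impossible by Lemma \ref{rel}(c). So $c$ has trace $0$ on this plane, and $\Delta_{2k}^2=z_{\mu_1}^2c^2$ acts on it by a scalar.

By Proposition \ref{char}, the rank of $\ee_1\ot\ee_1$ on $W(\nu)$ is the multiplicity of $\chi_\nu$ in $\psi_1^2$. As $\mu_1$ is regular, this rank is positive for $\nu=2\mu_1$ and for $\nu=2\mu_1-\al_i$. In both cases $V_\nu$ has the weight $2\mu_1-\al_i$. Applying Proposition \ref{char} to \eqref{stableiso}, with $x$ far from the walls, we see that both scalars $z_\nu$ are eigenvalues of $\Delta^2_{2k}$ on our plane. They have different degrees by (T2), a contradiction.
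\end{proof}

\begin{proposition}\label{identify}
There is a $p\in\C^\times$ of degree $2$ such that, for either square root $q$ of $p$, the isomorphisms in Proposition \ref{const} can be chosen so that $U$ is the $U_q\g$-module $V$ and $R=R_q$.
\end{proposition}

\begin{proof}
Put $p_i=b(\al_i,\al_i)$. It has degree $2d_i$, so it is not a root of unity. Let $0\neq u\in U_\eta$, where $\eta+\al_i$ is not a weight. Lemma \ref{rel}(b) gives
$$E_iF_i^ku=t_i\,b(\al_i,\eta)^{-1}(1+p_i+\dots+p_i^{k-1})\bigl(b(\eta,\al_i)b(\al_i,\eta)p_i^{1-k}-1\bigr)F_i^{k-1}u.$$
Take the least $k$ with $F_i^ku=0$. Then $b(\eta,\al_i)b(\al_i,\eta)=p_i^{k-1}$, and comparing degrees gives $k-1=\eta(\al_i^\vee)$. Hence
$$b(\gamma,\al_i)\,b(\al_i,\gamma)=p_i^{\gamma(\al_i^\vee)}$$
holds for $\gamma=\eta$. It also holds for $\gamma=\al_i$. So it holds for all weights of $V$, and then for all $\gamma\in\Gamma$. Taking $\gamma=\al_j$ for adjacent nodes $i$ and $j$, we find that $p_i=p^{d_i}$ for a single number $p$.

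Let $q^2=p$. The bicharacter $b(\gamma,\gamma')q^{-\langle\gamma,\gamma'\rangle}$ is alternating, as one checks on the basis $\La,\al_1,\dots,\al_r$. So it equals $t(\gamma,\gamma')/t(\gamma',\gamma)$ for some bicharacter $t$. We multiply the isomorphism $U(x,\eta)\to U_\eta$ by $t(x,\eta)$. This conjugates $R$ by the operator which acts on $U_\eta\ot U_{\eta'}$ by $t(\eta,\eta')$. So Proposition \ref{const} remains valid, now with $b(\gamma,\gamma')=q^{\langle\gamma,\gamma'\rangle}$.

We apply Lemmas \ref{rel} and \ref{nonzero} to the new $R$. Now $k_i=K_i$ and $k_i'=K_i^{-1}$. After rescaling the $F_i$, we obtain all relations of $U_q\g$ except for the Serre relations. These are automatic. Indeed, $\End(U)$ is a finite dimensional module for the adjoint action of the $i$-th copy of quantum $\mathfrak{sl}_2$. Up to a factor in the $K$'s, $F_j$ is a highest weight vector of weight $-\al_j(\al_i^\vee)$ in it, for $j\neq i$. So it is killed by the power $1-\al_j(\al_i^\vee)$ of the lowering operator, which is the Serre relation. The argument for $E_j$ is the same.

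Thus $U$ is a $U_q\g$-module with character $\chi$, and $U\cong V$. By Lemma \ref{rel}(a), $R$ is a module map for the coproduct \eqref{coproduct}. We have $R_\beta(u\ot v_0)=0$ for $\beta>0$, so $R$ satisfies \eqref{Rtop}. Hence $R=R_q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first construct an equivalence with $\pi_q$ up to level $n$. Fix $m$ such that $m\mu$ is stable. For $|y|=k\le n$, the map $J^{-1}\phi^m$, followed by the identifications $U(w,\eta)\cong V_\eta$, is an injective map of $B_k$-modules
$$\iota:W(y)\to(V^{\ot k})_y.$$
The full twist acts on its image by $z_y$, which has degree $h_0(y)$. The space $(V^{\ot k})_y$ meets only isotypic components $V_\nu$ with $\nu\ge y$. There the full twist acts by a scalar of degree $h_0(\nu)$, since $\deg q=1$. By (T2), the image of $\iota$ lies in $\Sing(V^{\ot k})_y$. By dimension, it equals this space.

Let $|w|=k-1$, $u\in W(w)$ and $f\in W(w,y)$. The $\{k-1\}$-parts of $\phi$ and $J$ are $\phi\ot\kappa$ and $J\ot1$. Therefore
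\begin{equation}\label{lead}
\iota(u\ot f)\in\iota(u)\ot\hat\kappa(f)+\sum_{\xi<w}(V^{\ot(k-1)})_\xi\ot V,
\end{equation}
where $\hat\kappa:W(w,y)\to V_{y-w}$ is the injection induced by $\kappa^m$.

We decompose the highest weight vector $\iota(u\ot f)$ according to the isotypic components $V_{w'}$ of $V^{\ot(k-1)}$. A nonzero component has a nonzero term of weight $w'$ in the first factor, by the injectivity in (T1). So \eqref{lead} gives $w'\le w$. Since $\Delta_{k-1}^2$ acts on $\iota(u\ot f)$ by $z_w$, we also have $C_{w'}=C_w$. Hence $w'=w$, and
$$\iota(u\ot f)\in\Sing(V^{\ot(k-1)})_w\ot\Sing(V_w\ot V)_y.$$
Now \eqref{lead} shows that $\iota(u\ot f)=\iota(u)\ot g(f)$. Here $g(f)$ is the unique element of $\Sing(V_w\ot V)_y$ which corresponds to $\hat\kappa(f)$ under the map in (T1). The maps $g:W(w,y)\to\Sing(V_w\ot V)_y$ are injective, hence bijective. By induction on $k$, $\iota$ is the tensor product of the maps $g$ along each path. As $\iota$ is $B_k$-linear, the maps $g$ carry all blocks of $\pi$ up to level $n$ to those of $\pi_q$.

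By Lemma \ref{param}, the number $q^2$ is determined by $\sigma_1$. So it does not depend on $n$, and we can use the same square root $q$ for all $n$. Let $\mathcal S_n$ be the set of equivalences between $\pi$ and $\pi_q$ up to level $n$. It is a nonempty coset of the linear algebraic group of self-equivalences of $\pi_q$ up to level $n$. The images of $\mathcal S_{n'}$ in $\mathcal S_n$, for $n'\ge n$, form a descending chain of cosets of closed subgroups. This chain stabilizes. The stable images form an inverse system of nonempty sets with surjective maps. An element of its limit is an equivalence between $\pi$ and $\pi_q$.

Finally, the scalar $\theta$ which we removed at the beginning is the eigenvalue of $\sigma_1$ on $W(2\La)$. \qed

\begin{remark}
1. The theorem applies in particular to the representations of dimensions $7$, $26$, $27$, $56$ and $248$ of the exceptional Lie algebras. We never need to know whether the braid groups generate $\End(V^{\ot n})$.

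2. We have not classified the representations for which all ratios of eigenvalues of $\sigma_1$ are roots of unity. Example \ref{TL} shows that they are not all obtained from $R$-matrices. For $G_2$, it also supplies path representations other than those listed in \cite{MW1}.

3. Our argument needs vertices arbitrarily far from the walls. So it does not cover the truncated path algebras of fusion categories at roots of unity. For $G_2$, these categories are classified in \cite{MW2}.
\end{remark}

\end{document}
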